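\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\het}{ht}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathbb M}
\newcommand{\Y}{\mathbb Y}
\newcommand{\tV}{\widetilde{\mathbb V}}
\newcommand{\tM}{\widetilde M}
\newcommand{\bY}{\overline{\mathbb Y}}
\newcommand{\g}{\mathfrak g}
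\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\n}{\mathfrak n}
\newcommand{\gb}{\mathfrak b}
\newcommand{\ga}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\vac}{|0\rangle}
\newcommand{\std}{\mathrm{std}}

\begin{document}

\title[Weyl modules with several singular points]{Weyl modules with several singular points for an arbitrary simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\gsl(2)$ and two singular points, Fortuna, Lombardo, Maffei and Melani constructed a module at the critical level whose endomorphism ring and semi-infinite cohomology are both the coordinate ring of a scheme of unramified opers. We treat every simple Lie algebra and any number of points. A spherical module with these properties always exists and is unique. Apart from trivial cases, it is given by their construction exactly for symmetric powers of the standard representation of $\gsl(r)$, or of its dual. We also prove that the endomorphism ring of the induced Weyl module is the normalisation of that coordinate ring. For two points, the multiplicities of the special fibre of the scheme of opers are the tensor product multiplicities, and the scheme is normal exactly when the tensor product is multiplicity free.
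\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra. Every dominant weight $\la$ determines a Weyl module $\V_1^\la$ over the affine Lie algebra at the critical level, and an affine scheme $\Op_1^\la$ of unramified opers for the Langlands dual of $\g$. If $Z_1^\la$ is the coordinate ring of this scheme and $\Psi^j$ denotes semi-infinite cohomology, a theorem of Frenkel and Gaitsgory \cite{FG1} states that
$$\End(\V_1^\la)\simeq Z_1^\la\simeq\Psi^0(\V_1^\la),\qquad \Psi^j(\V_1^\la)=0\quad\text{for } j\ne0.$$

Now place dominant weights $\bl=(\la_1,\dots,\la_n)$ at points $z_1,\dots,z_n$ which are allowed to collide. Where the points are distinct we have the product of the schemes $\Op_1^{\la_i}$. Let $\Op_n^\bl$ be its schematic closure in the space of opers with $n$ singularities. Its coordinate ring $Z_n^\bl$ is a quotient of the centre $Z_n$. There are two natural candidates for a Weyl module: the module $\V_n^\bl$ induced from $V^{\la_1}\otimes\dots\otimes V^{\la_n}$, and its submodule $\tV_n^\bl$ generated by the highest weight vector $v$.

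Fortuna, Lombardo, Maffei and Melani studied these objects for $n=2$. In \cite{FLMM1} they proved, for $\g=\gsl(2)$, that $\End(\V_2^{\la,\mu})\simeq Z_2^{\la,\mu}$ and that the special fibre of $\Op_2^{\la,\mu}$ is a disjoint union of schemes $\Op_1^\nu$. They expected the same for every $\g$, and singled out the special fibre as the main difficulty. In \cite{FLMM2} they showed that $\Psi^0(\V_2^{\la,\mu})$ is in general not isomorphic to $Z_2^{\la,\mu}$, while for $\g=\gsl(2)$ one has
$$\End(\tV_2^{\la,\mu})\simeq Z_2^{\la,\mu}\simeq\Psi^0(\tV_2^{\la,\mu}).$$
This is Theorem B of \cite{FLMM2}. Our first result finds its exact range of validity, and the module which replaces $\tV_n^\bl$ outside that range.

\begin{theoremA}[Theorems \ref{thm:Y} and \ref{thm:class}]
Let $\g$, $n$ and $\bl$ be arbitrary.
\begin{enumerate}[\indent a)]
\item There is a unique submodule $\Y_n^\bl\subset\tV_n^\bl$ with $\Psi^0(\Y_n^\bl)=Z_n\cdot[v]$. It satisfies
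$$\End(\Y_n^\bl)\simeq Z_n^\bl\simeq\Psi^0(\Y_n^\bl),\qquad \Psi^j(\Y_n^\bl)=0\quad\text{for } j\neq0,$$
and up to isomorphism it is the only spherical module with these properties.
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $\Psi^0(\tV_n^\bl)\simeq Z_n^\bl$ as $Z_n$-modules;
\item $\tV_n^\bl=\Y_n^\bl$;
\item at most one $\la_i$ is non-zero, or $\g=\gsl(r)$ and the $\la_i$ are all multiples of $\omega_1$ or all multiples of $\omega_{r-1}$.
\end{enumerate}
\end{enumerate}
\end{theoremA}

Thus the theorem of \cite{FLMM2} holds for $\gsl(2)$ with any number of points, but already fails for $\gsl(3)$ and $\bl=(\omega_1,\omega_2)$. Its statement about endomorphisms can fail too (Proposition \ref{prop:endtilde}).

Our second result answers the questions left in \cite{FLMM1}. For two points we set $a=z_2-z_1$, we write $m_\nu$ for the multiplicity of $V^\nu$ in $V^\la\otimes V^\mu$, and we let $\nu$ range over the weights with $m_\nu>0$.

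\begin{theoremB}[Theorems \ref{thm:normal}, \ref{thm:fibre} and \ref{thm:formula}]
Let $\g$ be arbitrary.
\begin{enumerate}[\indent a)]
\item For all $n$ and $\bl$, the ring $\End(\V_n^\bl)$ is the normalisation of $Z_n^\bl$.
\item The fibre of $\Op_2^{\la,\mu}$ at $a=0$ has reduced subscheme $\coprod_\nu\Op_1^\nu$, and its multiplicity along $\Op_1^\nu$ is $m_\nu$. The fibre of the normalisation is the disjoint union of $m_\nu$ copies of each $\Op_1^\nu$. The map $Z_2^{\la,\mu}\to\End(\V_2^{\la,\mu})$ is an isomorphism if and only if all $m_\nu$ are equal to $1$.
\item Let $\ell_\nu=\het(\la+\mu-\nu)$ and $\ell=\max\ell_\nu$. Choose $c_\nu\in Z_2$ whose specialisation acts as $1$ on $\V_1^\nu$ and as $0$ on the other $\V_1^{\nu'}$. Then
$$\bY_2^{\la,\mu}=a^\ell\,\V_2^{\la,\mu}+\sum_\nu a^{\ell_\nu}c_\nu^{\ell}\,\V_2^{\la,\mu}$$
has endomorphism ring and semi-infinite cohomology both isomorphic to the normalisation of $Z_2^{\la,\mu}$. It contains $\Y_2^{\la,\mu}$, with equality if and only if all $m_\nu$ are equal to $1$.
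\end{enumerate}
\end{theoremB}

For symmetric powers we prove in addition that $\Op_n^\bl$ is normal and flat over the base for every $n$ (Proposition \ref{prop:sym}). We do not decide flatness for general $\bl$ when $n\geq3$. Outside the cases in Theorems A b) and B c), we describe $\Y_n^\bl$ by a minimality property rather than by a closed formula.

Let us place these results among earlier work. The motivation for \cite{FLMM2} was Conjecture 3.6.1 of Fortuna's thesis \cite{Fo}, a version with moving points of the equivalence of \cite{FG2}. Such an equivalence has since been proved, as a $t$-exact equivalence of factorisation categories, in \cite{GLC}. We need only the part of it stated in Theorem \ref{thm:functor}, for which we claim no novelty; Theorem A a) is a short consequence. To stay in the language of vertex algebras we deduce that part directly from \cite{FG2}. As in \cite{GLC}, a finiteness property allows a reduction to fixed points. The new content lies in Theorem A b) and Theorem B, which concern specific modules and schemes that the equivalence does not by itself describe.

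We use the factorisable Feigin--Frenkel theorem of Casarin \cite{Ca} and Casarin--Maffei \cite{CM}, and the simplicity of the spectrum of the Gaudin algebra, proved by Rybnikov \cite{Ry} building on \cite{FFRy}. The specialisation of $\tV_2^{\la,\mu}$ is induced from a fusion product of Feigin and Loktev \cite{FL}. The positive cases of Theorem A b) are a local counterpart of the cyclicity results of Mukhin, Tarasov and Varchenko \cite{MTV}.

Sections \ref{sec:basic} and \ref{sec:vertex} fix notation and state the results we quote. Section \ref{sec:coh} is about the cohomology of spherical modules in general. We prove Theorem A in Section \ref{sec:weyl} and Theorem B in Section \ref{sec:centre}.

\section{Basic constructions}\label{sec:basic}

\subsection{Rings}
We fix the first point at the origin, and set
$$z_1=0,\qquad A=\C[z_2,\dots,z_n],\qquad \Delta=\prod_{i<j}(z_i-z_j),\qquad\varphi=\prod_i(t-z_i).$$
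For $n=2$ we write $a=z_2$. The papers \cite{FLMM1,FLMM2} use $\C[[a]]$ in place of $\C[a]$; see Remark \ref{rmk:completion}. The residue field of a prime $\p\subset A$ is denoted by $k(\p)$.

Let $K=A[t,\varphi^{-1}]$. Then $K=K^+\oplus K^-$, where $K^+=A[t]$ and $K^-$ has the $A$-basis $t^i\varphi^{-m}$ with $0\le i<n$ and $m\geq1$. Let $\Res:K\to A$ be the sum of the residues at the points $z_i$. Each of $K^\pm$ is closed under multiplication and isotropic for the form $\Res(gh)$.

\subsection{Affine Lie algebras and spherical modules}
Fix $\g=\n_-\oplus\mathfrak t\oplus\n$ and set $\gb_-=\n_-\oplus\mathfrak t$. Let $\kappa$ be the Killing form, $\alpha_i$ the simple roots, $\omega_i$ the fundamental weights, and $f_i\in\n_-$ the Chevalley generators. The centraliser $\ga$ of $f=\sum f_i$ is an abelian subalgebra of $\n_-$.

The $A$-Lie algebra $\hg_n$ is the central extension of $\g\otimes K$ with cocycle $\kappa(x,y)\Res(h\,\partial g)$. On all modules the central element acts as $-1/2$. We write $\hat U_n$ for the completed enveloping algebra at this level. Endomorphisms are always $\hg_n$-linear and $A$-linear.

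We call a $\g\otimes K^+$-module \emph{finite} if it is finitely generated over $A$, is a sum of finite-dimensional $\g$-modules, and is killed by $\g\otimes\varphi^NK^+$ for some $N$. A $\hg_n$-module is \emph{spherical} if it is a union of finite $\g\otimes K^+$-submodules. For $n=1$ this is the usual integrability with respect to the arc group of the simply connected group. Spherical modules are stable under subquotients, direct sums and localisation. If $M$ is a union of finite modules, the induced module
$$\Ind M\simeq U(\g\otimes K^-)\otimes_AM$$
is spherical, and $\Ind$ is exact.

\subsection{Weyl modules}
Let $V=V^{\la_1}\otimes\dots\otimes V^{\la_n}$ and $v=v_{\la_1}\otimes\dots\otimes v_{\la_n}$. The element $xg\in\g\otimes K^+$ acts on $A\otimes V$ by $\sum_ig(z_i)x^{(i)}$. We set
$$\V_n^\bl=\Ind(A\otimes V),\qquad\tM=U(\g\otimes K^+)\,v,\qquad \tV_n^\bl=\Ind\tM\subset\V_n^\bl .$$
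We abbreviate these modules to $\V$ and $\tV$. The module $\V$ is free over $A$.

We use two gradings. The \emph{principal weight} is the eigenvalue of $\rho^\vee$, so that a root vector has principal weight equal to the height of its root. For the \emph{energy}, $t$ and the $z_i$ have energy $-1$, while $\g$ and $V$ have energy $0$. The above basis of $K^-$ has positive energy. Hence $\V$ has a homogeneous $A$-basis consisting of a basis of $V$ and of vectors of positive energy.

\section{Vertex algebras and semi-infinite cohomology}\label{sec:vertex}

\subsection{Fields}
Let $\Lambda_n$ be the Fock module of the Clifford algebra generated by $\psi_x(g)$ and $\psi^*_\xi(g)$, for $x\in\n$, $\xi\in\n^*$ and $g\in K$. Its vacuum $\vac$ is killed by the generators with $g\in K^+$, and $\Lambda_n$ is free over $A$. For a spherical module $\M$ we set $C(\M)=\M\otimes_A\Lambda_n$, graded by charge.

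We use Casarin's formalism \cite{Ca}, as presented in \cite[Section 3]{FLMM2}; see \cite{CM} for a general base. Each element $X$ of the vertex superalgebra $\V_1^0\otimes\Lambda_1$ gives operators $X(g)$ on $C(\M)$, for $g\in K$. They are natural in $\M$ and satisfy
\begin{equation}\label{eq:ope}
[X(g),Y(h)]=\sum_{k\geq0}\frac1{k!}(X_{(k)}Y)(h\,\partial^kg).
\end{equation}
They are built from normally ordered products. In particular, a subspace which is stable under the operators attached to certain elements is stable under those attached to the vertex subalgebra they generate.

The differential of $C(\M)$ is $d=d_\std+\chi$. Here $d_\std$ is the standard differential and $\chi=\psi^*_\xi(1)$ with $\xi=\kappa(f,\cdot)$. We have $[d,X(g)]=(dX)(g)$. The cohomology $\Psi^j(\M)$ commutes with filtered colimits, and short exact sequences give long exact sequences. We write $\Psi=\Psi^0$. If $m\in\M$ is killed by $\n\otimes K^+$, then $m\otimes\vac$ is a cocycle, whose class we denote by $[m]$.

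Both gradings extend to $\Lambda_n$, in such a way that $d_\std$ preserves them while $\chi$ lowers both by $1$. Hence, for $\M$ graded by energy, $\Psi(\M)$ is graded by
$$\deg=\text{energy}-\text{principal weight}.$$

\subsection{The centre and factorisation}\label{ss:fact}
Let $\mathfrak z\subset\V_1^0$ be the Feigin--Frenkel centre, and let $Z=Z_n\subset\hat U_n$ be the $A$-algebra generated by the $S(g)$ with $S\in\mathfrak z$ and $g\in K$. It is graded by energy and acts on $\Psi^j(\M)$. By \cite{Ca,CM}, it is dense in the centre of $\hat U_n$, and this centre is the ring of functions on opers with $n$ singularities. A dense subalgebra has the same action as the whole centre on a finitely generated spherical module.

All these constructions commute with base change and factorise, in the following sense. Partition the points into blocks, and localise $A$ so that $z_i-z_j$ is invertible whenever $i$ and $j$ lie in different blocks. By the Chinese remainder theorem, a spherical module is then a module with commuting spherical actions of the affine algebras of the blocks. The Fock module is the tensor product of those of the blocks, and $d$ is the sum of their differentials. On a finitely generated module, $Z$ has the same image as the tensor product of the centres of the blocks. Over $k(\p)$, a block of coinciding points gives the algebra $k(\p)\otimes\hg_1$.

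\subsection{One singular point}
We quote the following results of Frenkel and Gaitsgory.

\begin{theorem}[\cite{FG1,FG2}]\label{thm:FG}
Let $n=1$.
\begin{enumerate}[\indent a)]
\item The image of $Z_1$ in $\End(\V_1^\nu)$ is the polynomial ring $Z_1^\nu=Z_1/I_\nu$, and $\Psi(\V_1^\nu)$ is free over $Z_1^\nu$ with generator $[v_\nu]$. The ideals $I_\nu$ are pairwise comaximal.
\item On spherical modules $\Psi^j=0$ for $j\neq0$, and $\Psi$ is an equivalence with the category of discrete modules over the ring of functions on unramified opers. In particular, it gives a bijection between the submodules of $\M$ and the $Z_1$-submodules of $\Psi(\M)$.
\end{enumerate}
\end{theorem}

Elements of $Z_1$ of negative energy kill $v_\nu$. Therefore $\Psi(\V_1^\nu)$ lies in degrees at least $-\langle\nu,\rho^\vee\rangle$.

By factorisation, $\V[\Delta^{-1}]=A[\Delta^{-1}]\otimes\bigotimes_i\V_1^{\la_i}$. On this module the ring
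$$R=A[\Delta^{-1}]\otimes Z_1^{\la_1}\otimes\dots\otimes Z_1^{\la_n}$$
acts faithfully; it is a polynomial ring over $A[\Delta^{-1}]$. By the definition of the schematic closure, $Z^\bl=Z_n^\bl$ is the image of $Z$ in $R$. It is therefore also the image of $Z$ in $\End(\V)$, and $Z^\bl[\Delta^{-1}]=R$.

\section{The semi-infinite cohomology of spherical modules}\label{sec:coh}

\subsection{Induced modules}
We follow the method of \cite[Chapter 15]{FB} and \cite[Section 4]{FLMM2}, keeping track of the action of the centre. Let $\{p_i\}$ be a basis of $\ga$ such that $p_i$ has principal weight $-d_i$. For a finite module $M$ set
$$F(M)=U(\ga\otimes K)\otimes_{U(\ga\otimes K^+)}M\simeq\Sym_A(\ga\otimes K^-)\otimes_AM .$$
This module is graded by principal weight, and its principal weights are bounded above.

\begin{proposition}\label{prop:ind}
Let $M$ be finite. Then $\Psi^j(\Ind M)=0$ for $j\ne0$. The $A$-module $\Psi(\Ind M)$ has an exhaustive decreasing filtration $\Psi_{\geq q}$, zero for large $q$, with associated graded module $F(M)$. There are elements $S_i\in\mathfrak z$ such that $S_i(g)$ maps $\Psi_{\geq q}$ to $\Psi_{\geq q-d_i}$ and induces the operator $p_ig$ on $F(M)$, for all $g\in K$. If a weight vector $m\in M$ is killed by $\n\otimes K^+$, then $[m]$ has symbol $m$.
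\end{proposition}

\begin{proof}
For $x\in\g$ let $\hat x$ be the current of $x$ corrected by the usual quadratic expression in $\psi$ and $\psi^*$. The following facts come from \cite[Sections 15.2.4 and 15.2.9]{FB} and \eqref{eq:ope}; see also \cite[Section 3.3]{FLMM2}. For $x,x'\in\n$,
\begin{gather*}
[\hat x(g),\hat x'(h)]=\widehat{[x,x']}(gh),\qquad[\hat x(g),\psi_{x'}(h)]=\psi_{[x,x']}(gh),\\
[d,\psi_x(g)]=\hat x(g)+\kappa(f,x)\Res g .
\end{gather*}
The operators $\hat y(g)$ with $y\in\gb_-$, the $\psi_\xi^*(g)$ and the scalars span a Lie superalgebra. The vertex subalgebra generated by the $\hat y$ and the $\psi_\xi^*$ is stable under $d_\std$ and $\chi$. Moreover $\chi$ anticommutes with the $\psi_\xi^*(g)$, and $[\chi,\hat y(g)]$ is, up to a fixed sign, $\psi^*_\xi(g)$ with $\xi=\kappa([f,y],\cdot)$. Finally, the $\hat p_i(g)$ commute with each other.

\emph{Step 1: a smaller complex.} Let $D\subset C(\Ind M)$ be generated from $M\otimes\vac$ by the $\hat y(g)$ and the $\psi_\xi^*(g)$. For $g\in K^+$ we have $\hat y(g)(m\otimes\vac)=(yg)m\otimes\vac$ and $\psi^*_\xi(g)\vac=0$. So ordered monomials in the operators with $g\in K^-$ suffice to span $D$. The element $d_\std(m\otimes\vac)$ is a sum of terms $m'\otimes\psi_\xi^*(g)\vac$ with $m'\in M$, and $\chi(m\otimes\vac)=0$. Hence $D$ is stable under $d_\std$ and $\chi$.

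Let $L$ be the span of the $\psi_x(g)$ and the $[d,\psi_x(g)]$ with $g\in K^-$. Since $\kappa(f,[\n,\n])=0$, it is a differential graded Lie algebra, and as a complex it is contractible. Consider the multiplication map
$$U(L)\otimes_AD\longrightarrow C(\Ind M).$$
It is a map of complexes. It is bijective by the Poincar\'e--Birkhoff--Witt theorem, because $\hat x(g)$ has leading term $xg$ for the filtration of $U(\g\otimes K^-)$. As a complex $U(L)\simeq\Sym L$, which is homotopy equivalent to $A$. So $D$ computes $\Psi^\bullet(\Ind M)$.

\emph{Step 2: the differential $\chi$.} Filter $D$ by the number of operators in a monomial. The associated graded module is
$$\Sym(\gb_-\otimes K^-)\otimes_A{\textstyle\bigwedge}(\n^*\otimes K^-)\otimes_AM .$$
On it, $\chi$ induces the Koszul differential of the map $\gb_-\to\n^*$, $y\mapsto\kappa([f,y],\cdot)$, which is surjective with kernel $\ga$. The cohomology is $\Sym(\ga\otimes K^-)\otimes_AM$, in charge $0$. These classes lift to $\chi$-cocycles, namely products of the $\hat p_i(g)$ applied to $M\otimes\vac$. Hence $(D,\chi)$ is exact in positive charge, and its kernel in charge $0$ is $F(M)$, with $p_ig$ acting as $\hat p_i(g)$.

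\emph{Step 3: the differential $d$.} The complex $D$ has non-negative charge and its principal weights are bounded above. The component of lowest principal weight of a $d$-cocycle is killed by $\chi$. In positive charge this component can be removed by subtracting a coboundary, and the process terminates. So $H^j(D)=0$ for $j\neq0$.

Let $\Psi_{\geq q}$ consist of the cocycles in $D^0$ whose components have principal weight at least $q$. Taking the component of principal weight $q$ embeds $\Psi_{\geq q}/\Psi_{>q}$ in $F(M)_q$. Conversely, given $\eta_q\in F(M)_q$, Step 2 allows us to solve successively $\chi\eta_{k+1}=-d_\std\eta_k$ for $k\geq q$. The finite sum $\sum\eta_k$ is a cocycle with symbol $\eta_q$.

\emph{Step 4: the centre.} Apply Step 3 with $n=1$ and $M=\C$. We obtain cocycles $W_i$ in the vertex subalgebra generated by the $\hat y$ and $\psi_\xi^*$, equal to $\hat p_i$ plus terms of larger principal weight. By Theorem \ref{thm:FG} a) with $\nu=0$, we have $W_i=S_i\otimes\vac+dX_i$ with $S_i\in\mathfrak z$. For general $n$ and $M$, the operators $W_i(g)$ and $S_i(g)$ then differ by $[d,X_i(g)]$, so they agree on cohomology. The operator $W_i(g)$ preserves $D$, and its component of lowest principal weight is $\hat p_i(g)$.
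\end{proof}

\begin{corollary}\label{cor:gen}
Suppose that the weight vectors $m_1,\dots,m_k$ generate a finite module $M$ over $U(\ga\otimes K^+)$. Then any classes with symbols $m_1,\dots,m_k$ generate $\Psi(\Ind M)$ over $Z$. In particular, $\Psi(\Ind M)$ is finitely generated over $Z$. It is free over $A$ if the weight spaces of $M$ are.
\end{corollary}

\begin{proof}
The $m_j$ generate $F(M)$ over $U(\ga\otimes K)$, so the first claim follows by descending induction on $q$. Under the last hypothesis, the graded pieces of $F(M)$ are free.
\end{proof}

\subsection{Submodules}
We begin over a point of the base.

\begin{lemma}\label{lem:field}
Let $\M$ be a spherical module over $k(\p)$. Then $\Psi^j(\M)=0$ for $j\neq0$, and $\Psi$ gives a bijection between the submodules of $\M$ and the $Z$-submodules of $\Psi(\M)$, both taken over $k(\p)$.
\end{lemma}

\begin{proof}
By Section \ref{ss:fact}, $\M$ carries commuting spherical actions of $m$ copies of $\hg_1$, where $m$ is the number of distinct points. If $X$ is a complex of spherical $\hg_1$-modules, the total complex of $X\otimes\Lambda_1$ has cohomology $\Psi(H^j(X))$, naturally in $X$. For bounded $X$ this follows from Theorem \ref{thm:FG} b), and every $X$ is a filtered union of bounded subcomplexes. By induction on $m$, we obtain the vanishing, and we see that $\Psi(\M)$ is computed by applying the $m$ one-point functors in turn.

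In the setting of Theorem \ref{thm:FG} b), an endomorphism $\sigma$ preserves a submodule $\M'$ if and only if $\Psi(\sigma)$ preserves $\Psi(\M')$, since $\Psi$ is exact and faithful. Use this at each of the $m$ steps, letting $\sigma$ run over $k(\p)$, the remaining copies of $\hg_1$, and the centres of the copies already treated. The composite of the resulting bijections is the required one.
\end{proof}

\begin{theorem}\label{thm:functor}
On the category of spherical $\hg_n$-modules the following hold.
\begin{enumerate}[\indent a)]
\item $\Psi^j=0$ for $j\neq0$. In particular, $\Psi$ is exact.
\item $\Psi$ gives a bijection between the submodules of $\M$ and the $Z$-submodules of $\Psi(\M)$.
\item $\Psi$ is fully faithful as a functor to $Z$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
a) We first show, by induction on $\delta$, that a module killed by an ideal $I$ with $\dim A/I\le\delta$ has cohomology only in degrees $0,\dots,\delta$. After filtering the module, we may assume that $I=\p$ is prime. The kernel and cokernel of $\M\to\M_\p$ are unions of submodules killed by ideals strictly containing $\p$. The claim follows from Lemma \ref{lem:field} and the long exact sequences. Thus $\Psi^j=0$ for $j<0$ and for $j>\dim A$.

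Let $\M'$ be the kernel of the surjection $\Ind\M\to\M$. Proposition \ref{prop:ind} and passage to colimits give $\Psi^j(\M)\simeq\Psi^{j+1}(\M')$ for $j\geq1$. Descending induction on $j$ proves a).

b) Write $\M[\p]$ for the submodule killed by $\p$. If $\M\ne0$ and $\p\subset A$ is an associated prime, then $\Psi(\M[\p]_\p)\neq0$ by Lemma \ref{lem:field}, so $\Psi(\M)\ne0$. Hence $\Psi$ is faithful, and injective on submodules.

Let $\cN\subset\Psi(\M)$ be a $Z$-submodule. There is a largest submodule of $\M$ whose cohomology is contained in $\cN$. Passing to the quotient, we may assume that it is zero, and we must show that $\cN=0$.

Otherwise, let $\p\subset A$ be an associated prime of $\cN$. Since $\Psi(\M[\p])=\Psi(\M)[\p]$, we may replace $\M$ and $\cN$ by $\M[\p]$ and $\cN[\p]$. By Lemma \ref{lem:field}, $\cN_\p=\Psi(\M_1)$ for a non-zero submodule $\M_1\subset\M_\p$. Choose $x\in\M$ whose image is a non-zero element of $\M_1$, and set $\M_2=\hat U_nx$. This is a quotient of a module induced from a finite module, so $\Psi(\M_2)$ is finitely generated by Corollary \ref{cor:gen}. Its image in $\Psi(\M)_\p$ lies in $\cN_\p$. Hence $\Psi(c\M_2)=c\Psi(\M_2)\subset\cN$ for some $c\in A\smallsetminus\p$. As $c\M_2\neq0$, this is a contradiction.

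c) By b), the graph of a $Z$-linear map $\Psi(\M)\to\Psi(\M')$ comes from a submodule $\Gamma\subset\M\oplus\M'$. The projection $\Gamma\to\M$ is an isomorphism because $\Psi$ is exact and faithful. So $\Gamma$ is the graph of a morphism inducing the given map.
\end{proof}

\section{A Weyl module for every simple Lie algebra}\label{sec:weyl}

\subsection{Existence and uniqueness}
Set $\cV=\Psi(\V)$.

\begin{lemma}\label{lem:V}
The module $\cV$ is finitely generated over $Z$, and it has an $A$-basis containing $[v]$. The module $\cV[\Delta^{-1}]$ is free over $R$ with generator $[v]$. Consequently $Z\cdot[v]\simeq Z^\bl$, and $\Delta^N\cV\subset Z\cdot[v]$ for some $N$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition \ref{prop:ind} and Corollary \ref{cor:gen}, since $Av$ is the top graded piece of $F(A\otimes V)$. The second follows from factorisation, the K\"unneth formula and Theorem \ref{thm:FG} a).
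\end{proof}

\begin{theorem}\label{thm:Y}
There is a unique submodule $\Y=\Y_n^\bl$ of $\V$ with $\Psi(\Y)=Z\cdot[v]$. It is the smallest submodule whose complex contains a cocycle cohomologous to $v\otimes\vac$ in $C(\V)$, and $\Delta^N\V\subset\Y\subset\tV$. We have $\Psi^j(\Y)=0$ for $j\ne0$, and
$$\End(\Y)\simeq Z^\bl\simeq\Psi(\Y).$$
Every spherical module $\M$ with $\Psi(\M)\simeq Z^\bl$ is isomorphic to $\Y$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:functor} b) to $Z\cdot[v]\subset\cV$. The bijection preserves and reflects inclusions, which gives the minimality and the two inclusions. The remaining claims follow from Theorem \ref{thm:functor} a) and c), because $\End_Z(Z^\bl)=Z^\bl$.
\end{proof}

\subsection{The fusion filtration}\label{ss:fusion}
In this subsection $n=2$ and $\bl=(\la,\mu)$. Let $U=U(\n_-)$, with its Poincar\'e--Birkhoff--Witt filtration $U_s$, and set
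$$F^s=U\cdot(v_\la\otimes U_sv_\mu)\subset V .$$
On $A\otimes V$ the element $xt$ acts as $a(1\otimes x)$, and $x\varphi$ acts as zero. Since $\tM=U(\n_-\otimes K^+)v$, we obtain
\begin{equation}\label{eq:fusion}
\tM=\bigoplus_sa^sF^s,\qquad\tM/a\tM=\bigoplus_sF^s/F^{s-1}
\end{equation}
(compare \cite[Section 6]{FLMM2}). In particular, each $F^s$ is a $\g$-submodule of $V$. The summand $F^s/F^{s-1}$ has energy $-s$, and $\g t$ maps it to the next summand.

The usual presentations of $V^\la$ and $V^\mu$ over $U$ show that $u\mapsto v_\la\otimes uv_\mu$ identifies $V/\n_-V$ with
$$B^{\la,\mu}=U\Big/\Big(\sum_if_i^{\langle\la,\alpha_i^\vee\rangle+1}U+\sum_iUf_i^{\langle\mu,\alpha_i^\vee\rangle+1}\Big).$$
As $F^s$ is a direct summand of $V$, the multiplicity of $V^{\la+\mu-\gamma}$ in $F^s$ is the dimension of the image of $U_s$ in the weight space $B^{\la,\mu}_{-\gamma}$.

\begin{definition}
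The pair $(\la,\mu)$ is \emph{defective} if, for some $\gamma$ and some $s<\het\gamma$, the image of $U_s$ in $B^{\la,\mu}_{-\gamma}$ is non-zero.
\end{definition}

\begin{lemma}\label{lem:obstruction}
If $(\la,\mu)$ is defective, then $[v]$ does not generate $\Psi(\tV/a\tV)$ over $Z_1$.
\end{lemma}

\begin{proof}
Take $\gamma$ as in the definition, set $\nu=\la+\mu-\gamma$, and let $s<\het\gamma$ be minimal such that $V^\nu$ occurs in $F^s$. Let $M$ be the quotient of $\tM/a\tM$ by the summands of index larger than $s$. Then $\cN=\Psi(\Ind M)$ is a graded quotient of $\Psi(\tV/a\tV)$.

The $V^\nu$-isotypic part of $M$ lies in the last summand, so it is a submodule killed by $t\g[t]$. It gives a non-zero submodule $\cN'\subset\cN$, which is a sum of copies of $\Psi(\V_1^\nu)$ with degrees shifted by $-s$. The quotient $\cN/\cN'$ is killed by a product of ideals $I_{\nu'}$ with $\nu'\neq\nu$. By comaximality, $\cN'\to\cN/I_\nu\cN$ is an isomorphism of graded modules. All degrees occurring in it are at least
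$$-s-\langle\nu,\rho^\vee\rangle>-\langle\la+\mu,\rho^\vee\rangle=\deg[v].$$
Hence $[v]$ maps to zero in this non-zero quotient.
\end{proof}

\begin{lemma}\label{lem:defective}
A pair of non-zero dominant weights is defective, unless $\g=\gsl(r)$ and both are multiples of $\omega_1$ or both are multiples of $\omega_{r-1}$.
\end{lemma}

\begin{proof}
If $\langle\la,\alpha_i^\vee\rangle>0$ and $\langle\mu,\alpha_j^\vee\rangle>0$, then $B^{\omega_i,\omega_j}$ is a quotient of $B^{\la,\mu}$. So it is enough to show that $(\omega_i,\omega_j)$ is defective when $i\ne j$, and when $i=j$ is not an end node of a diagram of type $A$. The space $B^{\omega_i,\omega_j}_{-\gamma}$ and its filtration can be computed in any subdiagram supporting $\gamma$.

Suppose $i\neq j$. Let $i=i_1,\dots,i_k=j$ be the path joining these nodes, and let $\gamma=\alpha_{i_1}+\dots+\alpha_{i_k}$. The space $U_{-\gamma}$ is spanned by the words in which each $f_{i_p}$ occurs once. The only relations are commutations of non-adjacent nodes, since the other Serre relations repeat a letter. No such commutation applies to the word $f_{i_1}\cdots f_{i_k}$, so the coefficient of this word is a linear form on $U_{-\gamma}$. It vanishes on words which do not begin with $f_i$ or do not end with $f_j$, so it descends to $B^{\omega_i,\omega_j}$. Its value on $[f_{i_1},[f_{i_2},\dots,[f_{i_{k-1}},f_{i_k}]\cdots]]\in U_1$ is $1$. As $\het\gamma=k>1$, the pair is defective.

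Suppose $i=j$. We claim that either $\g$ has type $G_2$, or $j$ is the first node of a subdiagram of type $B_m$ or $C_m$ with $m\geq2$, or $D_m$ with $m\geq3$. If $j$ lies on a double edge, take that edge. If it lies on two simple edges, take $A_3=D_3$. Otherwise $j$ is an end node, and we follow the diagram up to the first double edge or branch point.

We may therefore assume that $\g$ has one of these types. Then $V^{\omega_j}$ is self-dual. Take $\gamma=2\omega_j$. The invariant form shows that $u\in U_{-\gamma}$ is non-zero in $B^{\omega_j,\omega_j}$ whenever $uv_{\omega_j}\neq0$. Writing $f_\beta$ for a root vector of weight $-\beta$, we choose $u$ as follows.
\begin{itemize}
\item In type $C_m$, $\gamma$ is a root of height $2m-1>1$, and $u=f_\gamma$.
\item In types $B_m$ and $G_2$, $\omega_j$ is a non-simple root $\beta$, so $\het\gamma\geq4$, and $u=f_\beta^2$.
\item In type $D_m$, $\het\gamma=2m-2\geq4$, and $u=f_{\varepsilon_1+\varepsilon_2}f_{\varepsilon_1-\varepsilon_2}$.
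\end{itemize}
In each case $uv_{\omega_j}$ is a non-zero lowest weight vector.
\end{proof}

\subsection{The module generated by the highest weight vector}
We return to arbitrary $n$.

\begin{theorem}\label{thm:class}
The following are equivalent:
\begin{enumerate}[\indent (i)]
\item $\Psi(\tV)\simeq Z^\bl$ as $Z$-modules;
\item $\tV=\Y$, that is, $[v]$ generates $\Psi(\tV)$;
\item at most one $\la_i$ is non-zero, or $\g=\gsl(r)$ and the $\la_i$ are all multiples of $\omega_1$ or all multiples of $\omega_{r-1}$.
\end{enumerate}
When they hold, $\End(\tV)\simeq Z^\bl$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:Y} shows that (ii) implies (i) and the last assertion.

(i)$\Rightarrow$(ii). We argue with units, as in \cite[Section 5]{FLMM2}. Let $\eta$ generate $\Psi(\tV)\subset\cV$. By Lemma \ref{lem:V}, $\eta=c[v]$ with $c\in R$, and $[v]=c'\eta$ with $c'\in Z^\bl$. Then $cc'=1$ in the polynomial ring $R$, so $c,c'\in A[\Delta^{-1}]$. Both $c[v]$ and $c'[v]$ lie in $\cV$, and $[v]$ belongs to an $A$-basis. Hence $c,c'\in A$, and $[v]$ is a generator.

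(ii)$\Rightarrow$(iii). Fix $i\neq j$ and let $\p=(z_i-z_j)$. Over $A_\p$ the points split into the block $\{i,j\}$ and singletons. Accordingly, $\tM_\p$ is the tensor product of the base change of the two-point module $\tM$ for $(\la_i,\la_j)$ with the remaining $V^{\la_k}$. Thus
$$\Psi(\tV)\otimes_Ak(\p)\simeq k(\p)\otimes\Psi\big(\tV_2^{\la_i,\la_j}/a\tV_2^{\la_i,\la_j}\big)\otimes\bigotimes_{k\ne i,j}Z_1^{\la_k}.$$
If $[v]$ generates the left-hand side, then $[v_{\la_i}\otimes v_{\la_j}]$ generates the middle factor. By Lemma \ref{lem:obstruction}, no pair $(\la_i,\la_j)$ is defective. Lemma \ref{lem:defective} gives (iii).

(iii)$\Rightarrow$(ii). Suppose first that at most one $\la_i$ is non-zero, so that $\tV=\V$. For every prime $\p$, the module $\V\otimes_Ak(\p)$ is a tensor product of one-point Weyl modules. So $\cN=\cV/Z[v]$ satisfies $\cN\otimes_Ak(\p)=0$ for all $\p$. If $\cN$ were non-zero, being finitely generated it would have a quotient $Z/\mathfrak m$ with $\mathfrak m$ maximal. Taking $\p=\mathfrak m\cap A$ gives a contradiction.

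Now let $\g=\gsl(r)$, with all $\la_i$ multiples of $\omega_1$; the other case is symmetric. Let $\mathfrak q$ be the stabiliser of the highest weight line in $\C^r$. The algebra $\ga$ is spanned by the matrices $f,f^2,\dots,f^{r-1}$, which send the first basis vector to the other basis vectors. Hence $\g=\ga\oplus\mathfrak q$. Since $Av$ is stable under $\mathfrak q\otimes K^+$, we get $\tM=U(\ga\otimes K^+)v$. By Corollary \ref{cor:gen}, $[v]$ generates $\Psi(\tV)$.
\end{proof}

\section{The action of the centre}\label{sec:centre}

Let $E=\End(\V)$. Theorem \ref{thm:functor} c) and Lemma \ref{lem:V} give
$$E=\End_Z(\cV)=\{c\in R: c\V\subset\V\}.$$
So $E$ is a commutative graded ring. It is integral over $Z^\bl$, because $\cV$ is finitely generated and faithful. Evaluating on $[v]$, we also get
\begin{equation}\label{eq:conductor}
\Delta^NE\subset Z^\bl\subset E .
\end{equation}

\subsection{Gaudin Hamiltonians}
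Let $n=2$ and write $V=\bigoplus_\nu H_\nu\otimes V^\nu$, where $H_\nu$ is the space of highest weight vectors of weight $\nu$. It has dimension $m_\nu$, and
$$\V/a\V=\Ind V=\bigoplus_\nu H_\nu\otimes\V_1^\nu .$$
The centre acts trivially on the multiplicity spaces $H_\nu$. The next lemma shows that it no longer does so after division by powers of $a$.

\begin{lemma}\label{lem:gaudin}
There are bases of the spaces $H_\nu$ with the following property. Let $\cG\subset\prod_\nu\End(H_\nu)$ be the algebra of all diagonal matrices in these bases. Then every element of $\cG$, viewed as an endomorphism of $\V/a\V$, lifts to an endomorphism of $\V$.
\end{lemma}

\begin{proof}
The centre acts on the coinvariants $\V/(\g\otimes K^-)\V=A\otimes V$. Setting $a=1$, we obtain a homomorphism $\pi:Z\to\End_\g(V)$. This is the construction of the Gaudin algebra in \cite{FFR}. Explicitly, only the annihilation parts of a normally ordered product survive on coinvariants. So $\pi(S(g))=\Res_u\big(g(u)\sigma_u(S)\big)$, where $\sigma_u$ is the anti-homomorphism on $U(t^{-1}\g[t^{-1}])$ given by
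$$xt^{-k-1}\longmapsto\frac1{k!}\,\partial_u^k\Big(\frac{x^{(1)}}{u}+\frac{x^{(2)}}{u-1}\Big).$$
The transposes of these operators generate the Gaudin algebra of two distinct real points, acting on $V^*$. Rybnikov's theorem \cite[Section 3.1]{Ry} states that, for distinct real points, the Gaudin algebra is diagonalisable with simple spectrum on the singular vectors of any tensor product of finite-dimensional irreducible modules. Hence $\cG=\pi(Z)$ is the full diagonal algebra in suitable bases.

Let $c\in Z$ be homogeneous of energy $-k$. If $k<0$ then $\pi(c)=0$, since $A\otimes V$ has no part of positive energy. Suppose $k\geq0$. As $\V$ has an $A$-basis of non-negative energy, we have $cV\subset a^k\V$, and so $c\V\subset a^k\V$. Thus $a^{-k}c$ is an endomorphism of $\V$ of energy $0$. On the coinvariants $A\otimes V$ it acts by a constant matrix, which must be $\pi(c)$. Its reduction modulo $a$ preserves the energy $0$ part $V$ of $\Ind V$, and therefore acts on it by $\pi(c)$. These elements $\pi(c)$ span $\cG$.
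\end{proof}

\subsection{The endomorphism ring}
Let $n$ be arbitrary. Fix $i\neq j$, and set $a=z_j-z_i$ and $\p=(a)$. Define $H_\nu$ and $m_\nu$ using $V^{\la_i}\otimes V^{\la_j}$, and let
$$R_\nu=k(\p)\otimes Z_1^\nu\otimes\bigotimes_{k\neq i,j}Z_1^{\la_k}.$$

\begin{proposition}\label{prop:local}
We have $E_\p/aE_\p\simeq\prod_\nu R_\nu^{m_\nu}$, and the image of $Z_\p$ in this ring is the diagonally embedded $\prod_\nu R_\nu$. Moreover, $Z^\bl_\p=E_\p$ if and only if $V^{\la_i}\otimes V^{\la_j}$ is multiplicity free.
\end{proposition}

\begin{proof}
Since $\V$ is finitely generated and torsion free, $E_\p=\End(\V_\p)$, and reduction modulo $a$ gives an injection
$$E_\p/aE_\p\longrightarrow\End(\V_\p/a\V_\p)=\End_Z\Big(\bigoplus_\nu H_\nu\otimes R_\nu\Big)=\prod_\nu\End(H_\nu)\otimes R_\nu .$$
Here we have used factorisation and Theorem \ref{thm:functor} c). By comaximality of the $I_\nu$, the image of $Z_\p$ is the ring $\prod R_\nu$ of scalar matrices.

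The module $\V_\p$ is the tensor product of a base change of $\V_2^{\la_i,\la_j}$ with one-point modules. By Lemma \ref{lem:gaudin}, the image of $E_\p$ therefore contains $\cG$, and hence all diagonal matrices. Being commutative, it contains nothing else.

If some $m_\nu>1$, it follows that $Z_\p^\bl\neq E_\p$. If all $m_\nu$ are $1$, then $E_\p=Z_\p^\bl+aE_\p$. Iterating and using \eqref{eq:conductor}, we get $E_\p=Z_\p^\bl$.
\end{proof}

\begin{theorem}\label{thm:normal}
The ring $\End(\V_n^\bl)$ is the normalisation of $Z_n^\bl$.
\end{theorem}

\begin{proof}
We know that $E$ is integral over $Z^\bl$. Conversely, let $c$ be an element of the fraction field which is integral over $Z^\bl$. Since $R$ is normal, $c\in R$.

Fix $\p=(a)$ as above, and write $c=e/a^k$ with $e\in E_\p$ and $k\geq0$ minimal. If $k>0$, an integral equation for $c$ shows that $e$ is nilpotent modulo $aE_\p$. By Proposition \ref{prop:local}, $E_\p/aE_\p$ is reduced, so $e\in aE_\p$, against minimality. Hence $c\in E_\p$.

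Thus $c\V$ is contained in $\V[\Delta^{-1}]$ and in $\V_\p$ for every prime factor $\p$ of $\Delta$. As $\V$ is free over $A$, the intersection of these modules is $\V$. So $c\in E$.
\end{proof}

\subsection{The special fibre}

\begin{theorem}\label{thm:fibre}
For every $n$, the reduced fibre of $\Op_n^\bl$ over $z_1=\dots=z_n=0$ is $\coprod_\nu\Op_1^\nu$, where $V^\nu$ ranges over the distinct constituents of $V$. For $n=2$ the following also hold.
\begin{enumerate}[\indent a)]
\item $E/aE\simeq\prod_\nu(Z_1^\nu)^{m_\nu}$.
\item The local ring of the fibre at the generic point of $\Op_1^\nu$ has length $m_\nu$.
\item The following are equivalent: $Z^\bl=E$; the fibre is reduced; $V$ is multiplicity free.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathfrak m\subset A$ be the ideal of the origin. Since $\cV$ is a finitely generated faithful $Z^\bl$-module, the support of $\cV/\mathfrak m\cV$ is the whole fibre. But $\cV/\mathfrak m\cV=\Psi(\Ind V)$ is a direct sum of the modules $Z_1^\nu$. This proves the first claim.

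Part a) is Proposition \ref{prop:local} for $n=2$. For b), take lengths of $Z^\bl$-modules after localising at the generic point of $\Op_1^\nu$. By a), $E/aE$ has length $m_\nu$. By \eqref{eq:conductor}, $E/Z^\bl$ is a quotient of $E/a^NE$, so it has finite length. Compute the length of $E/aZ^\bl$ along the two chains
$$aZ^\bl\subset Z^\bl\subset E,\qquad aZ^\bl\subset aE\subset E .$$
Since $aE/aZ^\bl\simeq E/Z^\bl$, the modules $Z^\bl/aZ^\bl$ and $E/aE$ have the same length.

If $V$ is multiplicity free, then $Z^\bl=E$ by Proposition \ref{prop:local} and \eqref{eq:conductor}. If $Z^\bl=E$, the fibre is reduced by a). If the fibre is reduced, all $m_\nu$ are $1$ by b).
\end{proof}

\subsection{A closed formula for two points}
Let $n=2$, and let $\ell_\nu$, $\ell$, $c_\nu$ and $\bY=\bY_2^{\la,\mu}$ be as in Theorem B c). The elements $c_\nu$ exist by comaximality.

\begin{theorem}\label{thm:formula}
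We have $\Psi(\bY)=E\cdot[v]$. Consequently
$$\End(\bY)\simeq E\simeq\Psi(\bY),\qquad\bY/a\bY\simeq\Ind V .$$
Moreover $\Y\subset\bY$, with equality if and only if $V$ is multiplicity free.
\end{theorem}

\begin{proof}
By exactness, $\Psi(\bY)=J\cV$, where $J\subset E$ is the ideal generated by $a^\ell$ and the $a^{\ell_\nu}c_\nu^\ell$. Choose $N\geq\ell$ with $a^N\cV\subset Z[v]$. Both $J\cV$ and $E[v]$ contain $a^N\cV$, so we may compare them in $\cV/a^{N+1}\cV$.

The primitive idempotents of $E/aE$ have energy $0$, and they are indexed by the vectors $b$ of the bases of Lemma \ref{lem:gaudin}. They lift to idempotents of energy $0$ modulo $a^{N+1}$. This gives graded decompositions
$$E/a^{N+1}E=\prod_bE_b,\qquad\cV/a^{N+1}\cV=\bigoplus_b\cV_b .$$
Fix $b\in H_\nu$. Then $\cV_b$ is flat over $\C[a]/(a^{N+1})$, and $\cV_b/a\cV_b$ is free over $E_b/aE_b=Z_1^\nu$ with generator $[b]$. In $E_b$ the element $c_\nu$ is a unit, and the other $c_{\nu'}$ are divisible by $a$. Hence $J\cV_b=a^{\ell_\nu}\cV_b$.

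Let $v_b$ be the component of $[v]$ in $\cV_b$. We have $0\neq a^N\cV_b\subset E_bv_b$. So we can write $v_b=a^jw$, with $j\le N$ and with $w\notin a\cV_b$ homogeneous. Choose a lift $u\in\cV_b$ of $[b]$, and write
$$a^Nu=a^ie\,v_b=a^{i+j}ew,\qquad e\in E_b\smallsetminus aE_b .$$
Denote reduction modulo $a$ by a bar. As $Z_1^\nu$ is a domain, $\bar e\bar w\neq0$. By flatness, $i+j=N$ and $\bar e\bar w=[b]$. The units of the polynomial ring $Z_1^\nu$ are scalars, so $\bar w$ is a non-zero scalar multiple of $[b]$.

It follows that $w$ generates $\cV_b$, and so $E_bv_b=a^j\cV_b$. Comparing degrees in $v_b=a^jw$ gives
$$-\langle\la+\mu,\rho^\vee\rangle=-j-\langle\nu,\rho^\vee\rangle,$$
that is, $j=\ell_\nu$. Hence $J\cV=E[v]$.

The isomorphisms now follow from Theorem \ref{thm:functor} c), since $\End_Z(E)=E$ and $E/aE\simeq\Psi(\Ind V)$. Finally, $\Y=\bY$ means that $Z^\bl=E$, so Theorem \ref{thm:fibre} c) applies.
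\end{proof}

\subsection{Two further results on $\tV$}
The endomorphism ring of $\tV$ can also be larger than expected.

\begin{proposition}\label{prop:endtilde}
For $\g=\gsl(4)$ and $\bl=(\rho,2\omega_2)$, the map $Z^\bl\to\End(\tV)$ is not surjective.
\end{proposition}

\begin{proof}
Write $\la=\rho$ and $\mu=2\omega_2$. The coefficient of $\alpha_2$ in a positive root is $0$ or $1$, and $V^\mu$ is generated from $v_\mu$ by the $f_\beta$ for which it is $1$. So $U_sv_\mu$ is the sum of the weight spaces $V^\mu_{\mu-\gamma}$ such that $\alpha_2$ has coefficient at most $s$ in $\gamma$. By Section \ref{ss:fusion}, all copies of a given $V^\nu$ then lie in a single summand $F^s/F^{s-1}$ of $\tM/a\tM$. Filtering by $s$, we see that $\tV/a\tV$ is killed by $\prod_\nu I_\nu=\bigcap_\nu I_\nu$. By Theorem \ref{thm:fibre}, this says that it is killed by the nilradical of $Z^\bl/aZ^\bl$.

If $Z^\bl=\End(\tV)$, then $Z^\bl/aZ^\bl$ acts faithfully on $\tV/a\tV$, and so it is reduced. On the other hand, $m_\rho$ is the dimension of the subspace of the zero weight space of $V^\mu$ killed by the squares of the simple root vectors. This weight space has dimension $2$, and no $2\alpha_i$ is a weight of $V^\mu$. So $m_\rho=2$, which contradicts Theorem \ref{thm:fibre} c).
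\end{proof}

For symmetric powers, and so always for $\gsl(2)$, the endomorphism theorem of \cite{FLMM1} extends to any number of points.

\begin{proposition}\label{prop:sym}
Let $\g=\gsl(r)$ and $\la_i=l_i\omega_1$ for $i=1,\dots,n$. Then $Z^\bl$ is free over $A$ and normal, and
$$\End(\V)\simeq\End(\tV)\simeq Z^\bl\simeq\Psi(\tV).$$
\end{proposition}

\begin{proof}
Let $m=\sum l_i$ and $T=(\C^r)^{\otimes m}$. Let $\mathcal O\subset A^m$ be the $S_m$-orbit of the tuple in which $z_i$ is repeated $l_i$ times. Let $H$ be the image of the evaluation map $A[x_1,\dots,x_m]\to A^{\mathcal O}$. Up to polynomial variables, $H$ is the equivariant cohomology ring of the Springer fibre of Jordan type $(l_i)$, by \cite[Theorem 1.2]{KP}. In particular, $H$ is free over $A$.

Let $yg\in\g\otimes K^+$ act on $A[x]\otimes T$ by $\sum_sg(x_s)y^{(s)}$. Taking $S_m$-invariants, we obtain maps of modules
$$A\otimes\Sym^m(\C^r[t])\twoheadrightarrow(H\otimes T)^{S_m}\hookrightarrow(A^{\mathcal O}\otimes T)^{S_m}=A\otimes V .$$
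The first module is generated by $e_1^m$, where $e_1$ is the first basis vector. Indeed, it is spanned by the powers $w^m$ of unimodular vectors $w\in\C^r[t]$, and each such $w$ is obtained from $e_1$ by elementary matrices, which are exponentials of nilpotent elements of $\g[t]$. The element $e_1^m$ maps to $v$, so $\tM=(H\otimes T)^{S_m}$. The weight spaces of $\tM$ are therefore graded projective $A$-modules, and hence free.

By Corollary \ref{cor:gen} and Theorem \ref{thm:class}, $Z^\bl\simeq\Psi(\tV)$ is free over $A$. It is thus the intersection of $R$ with the rings $Z^\bl_\p$, for $\p=(z_i-z_j)$. A tensor product of two symmetric powers is multiplicity free, so $Z_\p^\bl=E_\p$ by Proposition \ref{prop:local}. Hence $Z^\bl=E$, and we conclude by Theorems \ref{thm:class} and \ref{thm:normal}.
\end{proof}

\begin{remark}\label{rmk:completion}
The setting of \cite{FLMM1,FLMM2} is obtained from our case $n=2$ by the flat extension $\C[a]\to\C[[a]]$. This extension commutes with $\Psi^j$, with the formation of $Z^\bl$, and with the endomorphism rings of the finitely generated torsion-free modules considered above. It does not change the special fibres. Nor does it change $\V/\Y$, $E/Z^\bl$ or $\End(\tV)/Z^\bl$, which are killed by a power of $a$. The proofs of Theorem \ref{thm:functor}, of (i)$\Rightarrow$(ii) in Theorem \ref{thm:class} and of Theorem \ref{thm:normal} apply without change. So Theorems A and B hold in that setting as well.
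\end{remark}

\end{document}
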